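\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\E{\mathcal{E}}
\def\rr{\overline{\mathcal{R}}}
\def\mm{\overline{\mathcal{M}}}
\def\rer{\overline{\mathbf{R}}}
\def\rem{\overline{\mathbf{M}}}
\def\tC{\widetilde{C}}
\def\ram{\delta^{\mathrm{ram}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Pencils on double covers and the Kodaira dimension of the Prym moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An \'etale double cover $\tC\to C$ of a curve of genus $g$ gives rise to a Prym variety of dimension $g-1$, and to two points in moduli spaces of curves. Accordingly, the compactified moduli space $\rr_g$ of such covers comes with two maps
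$$\pi:\rr_g\to\mm_g\quad\text{and}\quad\chi:\rr_g\to\mm_{2g-1},$$
which remember $C$ and $\tC$ respectively. By pulling back classical divisors along these maps, we give a short proof of the main theorem of Farkas and Ludwig \cite{FL}:

\begin{theorem}\label{main}
If $g\geq 14$ and $g\neq 15$, then $\rr_g$ is a variety of general type. In genus $15$ one has $\kappa(\rr_{15})\geq 1$.
\end{theorem}

The existing proof combines four constructions. For odd $g$, the paper \cite{FL} computes the class of a divisor defined by a difference variety in the Jacobian of $C$. For even $g\geq 18$ it pulls back ample classes along a rational map that sends $\tC$ to one of its Brill--Noether curves. For $g=14$ and $g=16$ it relies on the Prym--Green Conjecture, which turned out to fail in genus $16$, see \cite{CEFS}, \cite{F}. That case was settled only recently by Farkas \cite{F}, by means of Brill--Noether theory in rank two. It is also known that $\rr_{15}$ and $\rr_{13}$ are of general type (\cite{Br}, \cite{FJP}); we do not reprove these two results.

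We treat all $g\geq 15$, including $g=16$, by a single argument that needs no new divisor class. It starts from the Harris--Mumford divisor $H_g\subset\mm_{2g-1}$ of curves with a $\mathfrak g^1_g$. Aprodu and Farkas \cite{AF} showed that $H_g$ contains $\chi(\rr_g)$ exactly when $g$ is even, so in that case it cannot be pulled back as a divisor. This kind of obstruction is the reason given in \cite{FL} for working with ample classes. Our observation is that the multiplicity of $H_g$ along $\chi(\rr_g)$ is roughly $2^g$ at most, whereas the coefficients of its class are roughly $4^g$.

\begin{theorem}\label{pencils}
Let $\tC\to C$ be a general \'etale double cover, where $g\geq4$. The scheme $G^1_g(\tC)$ is empty for odd $g$, and consists of at most $\frac12\binom{g}{g/2}$ reduced points for even $g$. The multiplicity of $H_g$ at $\tC$ is at most the number of these points.
\end{theorem}

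We can therefore pull back the leading Taylor term of the equation of $H_g$, at a negligible cost. Let $\lambda$ and $\delta$ be the pull-backs under $\pi$ of the Hodge class and of the total boundary, and let $\ram$ be the ramification divisor of $\pi$.

\begin{theorem}\label{class}
For $g\geq 4$, put $\epsilon_g:=0$ if $g$ is odd and $\epsilon_g:=3\binom{g}{g/2}\big/\binom{2g-4}{g-2}$ if $g$ is even. The class
$$P_g:=\Bigl(6+\frac6g+\epsilon_g\Bigr)\lambda-\delta+\frac{3(g-1)}{4g}\,\ram$$
is pseudo-effective on $\rr_g$. It is effective when $g$ is odd.
\end{theorem}

The canonical class of the moduli stack is $K=13\lambda-2\delta+\ram$. For $g\geq16$ it is a positive combination of $\lambda$, $P_g$ and a Brill--Noether or Petri divisor coming from $\mm_g$. The singularities of $\rr_g$ are dealt with by the following form of \cite[Theorem 6.1]{FL}, in which $\delta_1$ is the pull-back of the divisor of curves with an elliptic tail. We prove it directly, without determining the non-canonical locus.

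\begin{theorem}\label{ext}
Let $g\geq4$, $l\geq 1$ and $N\geq0$. Each section of $l(K+N\delta_1)$ on the moduli stack defines a regular $l$-canonical form on any resolution of $\rr_g$. Hence $\kappa(\rr_g)$ is at least the Iitaka dimension of $K+N\delta_1$.
\end{theorem}

No result of \cite{FL} is assumed. Apart from standard facts about curves and their moduli, we quote divisor classes from \cite{HM} and \cite{EH}, a bound from \cite{HM} on automorphisms of smooth curves, Seidenberg's theorem on derivations and, for $g=15$, a theorem of Pflueger. In genus $14$ we keep the Koszul divisor of \cite{FL} and only shorten the computation. That case rests, as it does in \cite{FL}, on one vanishing statement checked by computer and published in \cite{CEFS}. No other genus depends on a computer.

Section 1 fixes notation and records the divisor classes we need. Theorem \ref{pencils} is proved in Section 2. Section 3 contains the proofs of Theorem \ref{class} and of Theorem \ref{main} for $g\geq15$, and Section 4 treats genus $14$. Theorem \ref{ext} is proved in Section 5, which depends only on Section 1.

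\section{The stack of admissible double covers}

We work over $\CC$ and assume $g\geq4$. Stacks are written in boldface. Divisor classes live in the rational Picard groups of the stacks, which coincide with those of their coarse spaces. A class is called effective if some positive multiple of it has a non-zero section.

An \emph{admissible double cover} is a degree two map $p:\tC\to C$ between stable curves of genera $2g-1$ and $g$, which is \'etale except over certain nodes of $C$. Over these \emph{ramified} nodes it has the form $(u,v)\mapsto(u^2,v^2)$. Such covers form a smooth, proper, irreducible Deligne--Mumford stack $\rer_g$ with projective coarse space $\rr_g$, finite over $\mm_g$, see \cite{B}, \cite{ACV}. Local coordinates on $\rer_g$ consist of moduli for the pointed normalization of $C$, together with one parameter $\tau_x$ for each node $x\in C$. The parameter $\tau_x$ smooths the nodes of $\tC$ over $x$, and the parameter smoothing $x$ itself is
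\begin{equation}\label{local}
t_x=\tau_x^2\ \text{ if $x$ is ramified},\qquad t_x=\tau_x\ \text{ otherwise}.
\end{equation}
By Riemann--Hurwitz, each component of $C$ contains an even number of branches of ramified nodes. Hence separating nodes are unramified.

We use the symbols $\lambda$, $\delta_i$, $\delta=\sum\delta_i$ and $\kappa_1=12\lambda-\delta$ both for the usual classes on $\rem_g$ and for their pull-backs under $\pi$. The class $\lambda$ is big. Let $\ram$ be the reduced divisor of covers with a ramified node. By (\ref{local}), the divisor $\delta_0-2\ram$ is effective. The next formulas are known, see \cite{Be} and \cite{FL}.

\begin{proposition}\label{formulas}
The canonical class of $\rer_g$ is $K=13\lambda-2\delta+\ram$. Moreover,
$$\chi^*\kappa_1=2\kappa_1,\qquad \chi^*\delta=2\delta-3\ram,\qquad\chi^*\lambda=2\lambda-\tfrac14\ram.$$
\end{proposition}
\begin{proof}
The first claim follows from $K_{\rem_g}=13\lambda-2\delta$ (see \cite{HM}) and (\ref{local}). The equality $\omega_{\tC}=p^*\omega_C$ gives $\chi^*\kappa_1$. An unramified node contributes the factor $\tau_x$ to the equation of $\delta$ and $\tau_x^2$ to that of $\chi^*\delta$. For a ramified node it is the other way around. This gives $\chi^*\delta$, and $12\lambda=\kappa_1+\delta$ gives $\chi^*\lambda$.
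\end{proof}

\subsection{Classical divisors on moduli spaces of curves}
According to \cite{HM}, the reduced divisor $H_k\subset\rem_{2k-1}$ obtained as the closure of the locus of curves with a $\mathfrak g^1_k$ has class
\begin{equation}\label{hurwitz}
H_k\equiv\frac{(2k-4)!}{(k-1)!\,(k-2)!}\Bigl(\Bigl(6+\frac6k\Bigr)\lambda-\delta_0-\sum_{i=1}^{k-1}\frac{3i(2k-1-i)}{k}\,\delta_i\Bigr).
\end{equation}
All the coefficients in the last sum are at least $1$. For $g=2k-2$, the Petri divisor of \cite[Theorem 2]{EH} is an effective divisor on $\rem_g$ whose class is a positive multiple of $(6k^2+k-6)\lambda-\sum b_i\delta_i$, where $b_i\geq b_0=k(k-1)$. After adding boundary divisors, we find that the following class is effective on $\rem_g$, and thus on $\rer_g$:
\begin{equation}\label{Q}
Q_g:=s_g\lambda-\delta,\qquad s_g:=\begin{cases}6+\frac{12}{g+1}&\text{for odd $g$,}\\[3pt] 6+\frac{14g+4}{g(g+2)}&\text{for even $g$.}\end{cases}
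\end{equation}

\section{Pencils on a general \'etale double cover}

In this section $k$ is an algebraic closure of $\CC(\cR_g)$ and $p:\tC\to C$ is the generic cover, defined over $k$. We denote by $\iota$ its involution, by $\eta$ the corresponding $2$-torsion line bundle on $C$, and we set $F:=k(\tC)$. Theorem \ref{pencils} follows from two parameter counts.

\begin{lemma}\label{subfield}
Let $x\in F$ be a non-constant function of degree at most $g$, and let $F'$ be an $\iota$-stable field with $k(x)\subset F'\subsetneq F$. Then $F'=k(x)$, the degree of $x$ equals $g$, and $\iota$ acts non-trivially on $F'$.
\end{lemma}
\begin{proof}
Recall Riemann's count. Curves of genus $g$ with a map of degree at least $2$ to an irrational curve depend on at most $2g-2$ moduli. Covers of $\PP^1$ with $b$ branch points depend on $b-3$ moduli. Since $C$ has $3g-3$ moduli, every map from $C$ of degree at least $2$ has rational target and at least $3g$ branch points.

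If $\iota$ fixed $x$, then $x$ would descend to a map $C\to\PP^1$ of degree at most $g/2$, with at most $3g-2$ branch points. So $\iota$ acts non-trivially on $F'$. Its fixed field in $F'$ defines a map $C\to B$ of degree $e:=[F:F']\geq 2$, and $B=\PP^1$. The double cover of $B$ given by $F'$ is branched over at least two points. Because $p$ is \'etale, all ramification indices of $C\to B$ over these two points are even. They account for at least $e$ out of the total ramification $2g-2+2e$, so that $C\to B$ has at most $2g+e$ branch points. Therefore $e\geq g$. As $e$ divides $\deg(x)\leq g$, the lemma follows.
\end{proof}

The second count is an equivariant version of the normal sheaf bound of Arbarello and Cornalba, see \cite[Chapter XXI]{ACG}.

\begin{lemma}\label{surface}
Let $Y$ be a smooth complex surface with an involution, and let $\phi:\tC\to Y_k$ be an equivariant morphism which is birational onto its image. Suppose that $Y$ carries three invariant vector fields whose pull-backs to $H^0(\tC,\phi^*T_Y)$ are linearly independent over $k$. Then $d:=\deg\phi^*\omega_Y^{-1}$ does not satisfy $0<d\leq4g$.
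\end{lemma}
\begin{proof}
Let $\mathfrak v$ be the $k$-span of the three vector fields and let $T:=\mathrm{Der}_{\CC}(k,k)$. Then $\dim_k(T\oplus\mathfrak v)=3g$, and the Kodaira--Spencer map $T\cong H^1(C,T_C)\to H^1(\tC,T_{\tC})$ is injective. Every $\partial\in T$ extends locally to a derivation $\tilde\partial$ of $\OO_{\tC}$, uniquely up to a vector field. The rule $h\mapsto\tilde\partial(\phi^*h)$, for $h\in\OO_Y$, defines a local section $\phi_*\tilde\partial$ of $\phi^*T_Y$. We obtain a well-defined $k$-linear map
$$T\oplus\mathfrak v\longrightarrow H^0\bigl(\tC,\omega_{\tC}\otimes\phi^*\omega_Y^{-1}\bigr)^{\iota},\qquad(\partial,v)\mapsto(\phi_*\tilde\partial-v)\wedge d\phi.$$
The target is the space of sections of a line bundle of degree $2g-2+d/2$ on $C$. If $0<d\leq 4g$, its dimension is $g-1+d/2<3g$, so the kernel contains a pair $(\partial,v)\neq0$.

This means that $\partial$ extends to a derivation $\tilde\partial$ of $F$ with $\phi_*\tilde\partial=v$. For each affine open set $Y'\subset Y$, this derivation preserves the $k$-algebra generated by $\phi^*\OO(Y')$, which is the coordinate ring of $\phi(\tC)\cap Y'_k$. By Seidenberg's theorem \cite{S}, a derivation of a noetherian domain containing $\mathbb Q$ preserves its integral closure. Thus $\tilde\partial$ is regular on all of $\tC$. The Kodaira--Spencer class of $\partial$ then vanishes, so $\partial=0$. Now $\tilde\partial$ is a global vector field on $\tC$, hence $\tilde\partial=0$ and $v=0$, a contradiction.
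\end{proof}

\begin{proof}[Proof of Theorem \ref{pencils}]
It is enough to prove the assertions about $G^1_g(\tC)$ for the generic cover. The moving part of a $\mathfrak g^1_g$ is given by a function $x\in F$ of degree at most $g$.

\smallskip\noindent\emph{The shape of the pencil.} Suppose that $k(x,\iota^*x)=F$. Apply Lemma \ref{surface} to $\phi=(x,\iota^*x)$ and $Y=\PP^1\times\PP^1$, with the involution exchanging the factors and the vector fields $z^j\partial_z+w^j\partial_w$ for $j=0,1,2$. As $d=4\deg(x)$, we reach a contradiction. Lemma \ref{subfield} now shows that the pencil has no base points and that $\iota$ induces a non-trivial involution of $k(x)$. After a change of coordinate, $\iota^*x=-x$. Then $\mathrm{div}(x)=p^*(D-E)$ for disjoint effective divisors $D,E$ on $C$ of degree $g/2$, with $\OO_C(D-E)\cong\eta$. In particular $g$ is even. The unordered pair $\{D,E\}$ determines the pencil.

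\smallskip\noindent\emph{The square of the pencil.} Set $A:=\OO_{\tC}(p^*E)$. We claim that
\begin{equation}\label{square}
H^0(\tC,A^{\otimes2})=\langle1,x,x^2\rangle.
\end{equation}
Otherwise the left hand side contains a function $y\notin k(x)$ with $\iota^*y=(-1)^jy$, where $j\in\{0,1\}$. By Lemma \ref{subfield} we have $k(x,y)=F$. So $(x,y)$ maps $\tC$ birationally onto a curve in the total space $Y$ of $\OO_{\PP^1}(2)$. This map is equivariant for $(z,w)\mapsto(-z,(-1)^jw)$, where $w$ is the fibre coordinate. The vector fields $z\partial_z$, $w\partial_w$ and $z^j\partial_w$ are regular and invariant on $Y$, and their pull-backs are independent because $y\notin k(x)$. Since $\omega_Y^{-1}$ is the pull-back of $\OO_{\PP^1}(4)$, we have $d=4g$. This contradicts Lemma \ref{surface}.

\smallskip\noindent\emph{Counting the pencils.} By (\ref{square}) and Riemann--Roch, $h^0(\omega_{\tC}\otimes A^{\otimes -2})=1$. By the base point free pencil trick this is the dimension of the kernel of the Petri map. As the Brill--Noether number is $-1$, the tangent space to $G^1_g(\tC)$ at our pencil is zero, see \cite[IV, Proposition 4.1]{ACGH}.

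The anti-invariant part of (\ref{square}) is $x\cdot H^0(C,\OO_C(D+E))$. Thus $h^0(\OO_C(D+E))=1$, that is, $H^0(\omega_C(-D-E))=0$. This says that the difference map $C_{g/2}\times C_{g/2}\to\mathrm{Pic}^0(C)$ is \'etale at the two points $(D,E)$ and $(E,D)$ lying over $\eta$. By Poincar\'e's formula this map has degree $\theta^g/((g/2)!)^2=\binom{g}{g/2}$. So there are at most $\frac12\binom{g}{g/2}$ pencils.

\smallskip\noindent\emph{The multiplicity.} Now let $\tC$ be a general complex cover and $B$ the deformation space of the curve $\tC$. The relative scheme of $\mathfrak g^1_g$'s is proper over $B$, and it is smooth of dimension $\dim B-1$, see \cite[XXI, Proposition 6.8]{ACG}. Its central fibre is finite and reduced, so it is immersed in $B$ near each point of that fibre. Its image $H_g$ is therefore locally a union of smooth hypersurfaces, at most one for each pencil.
\end{proof}

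\section{Pseudo-effective classes on $\rr_g$}

Restricting the first non-vanishing normal derivative of a section to a subvariety is a familiar device for Siegel modular forms, see \cite{CG}, and \cite{W} for the Prym locus in $\mathcal A_6$. On the moduli space of curves it gives the following estimate.

\begin{proposition}\label{leading}
Let $f:X\to S$ be a generically smooth family of stable curves of genus $h$ over a smooth projective variety, with moduli map $\mu:S\to\rem_h$. Let $H$ be an effective divisor on $\rem_h$ having multiplicity $m$ at $\mu(s)$ for general $s\in S$. Then $\mu^*\bigl(H+\frac{m}{h-1}\kappa_1\bigr)$ is pseudo-effective.
\end{proposition}
\begin{proof}
We may assume $m\geq 1$. All derivatives of order less than $m$ of a local equation of $H$ vanish along $\mu(S)$. Those of order $m$ therefore define a non-zero global section of $\mu^*\bigl(\mathrm{Sym}^m\Omega_{\rem_h}\otimes\OO(H)\bigr)$. The natural map
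$$\mu^*\Omega_{\rem_h}=f_*(\Omega_f\otimes\omega_f)\longrightarrow f_*\omega_f^{\otimes2}$$
is generically an isomorphism, so we get a non-zero section of $(f_*\omega_f^{\otimes2})^{\otimes m}\otimes\mu^*\OO(H)$.

Let $q:X^m\to S$ be the $m$-fold fibre product, which is an integral projective variety, and let $\psi_i$ be the pull-back of $c_1(\omega_f)$ from the $i$-th factor. Our section defines an effective divisor of class $q^*\mu^*H+2\sum\psi_i$ on $X^m$. The classes $\psi_i$ are nef, see \cite[Chapter XIV]{ACG}. Hence
$$q_*\Bigl(\bigl(q^*\mu^*H+2\textstyle\sum\psi_i\bigr)\cdot\psi_1\cdots\psi_m\Bigr)=(2h-2)^m\,\mu^*H+2m(2h-2)^{m-1}\,\mu^*\kappa_1$$
is a limit of effective classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $m$ be the multiplicity of $H_g$ at a general point of $\chi(\rer_g)$. Apply Proposition \ref{leading}, with $h=2g-1$, to a smooth projective variety $S$ mapping generically finitely onto $\rer_g$, and push forward. We find that $\chi^*H_g+\frac{m}{g-1}\kappa_1$ is pseudo-effective. It is effective if $m=0$.

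Put $c:=\frac1{g-1}\binom{2g-4}{g-2}$. By (\ref{hurwitz}), adding boundary divisors to $H_g$ produces the class $c\bigl((6+\frac6g)\lambda-\delta\bigr)$, and adding $\delta$ to $\kappa_1$ produces $12\lambda$. After dividing by $2c$ and using Proposition \ref{formulas}, we obtain the pseudo-effective class
$$\Bigl(6+\frac6g\Bigr)\Bigl(\lambda-\frac18\ram\Bigr)-\Bigl(\delta-\frac32\ram\Bigr)+\frac{6m}{\binom{2g-4}{g-2}}\,\lambda.$$
By Theorem \ref{pencils}, the last coefficient is at most $\epsilon_g$, and $m=0$ for odd $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $g\geq15$]
With $Q_g$ as in (\ref{Q}), we have the identity
\begin{equation}\label{comb}
K=\frac{4g}{3(g-1)}\,P_g+\frac{2(g-3)}{3(g-1)}\,Q_g+(1-a_g)\lambda,
\end{equation}
where
$$a_g:=\frac8{g-1}+\frac{2(g-3)}{3(g-1)}(s_g-6)+\frac{4g}{3(g-1)}\,\epsilon_g.$$
For odd $g$ this reads $a_g=16/(g+1)$. Next, $\epsilon_{16}=38610/40116600<10^{-3}$. The sequence $\epsilon_g$ decreases along even $g$, since passing to $g+2$ multiplies its numerator by less than $4$ and its denominator by at least $4$. Consequently
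$$a_{16}<\frac{107}{108}+\frac{2}{1000}<1,\qquad a_g<\frac8{17}+\frac23\cdot\frac{14}{18}+\frac2{1000}<1\ \text{ for even }g\geq18.$$
So $a_g<1$ for all $g\geq16$. By (\ref{comb}), $K$ is then the sum of a big and a pseudo-effective class, hence big. Theorem \ref{ext} shows that $\rr_g$ is of general type.

For $g=15$ we get $K=\frac{10}7P_{15}+\frac47Q_{15}$ with $P_{15}$ effective, and it suffices to find two distinct effective $\mathbb Q$-divisors of class $Q_{15}$. By \cite[Theorem 1]{EH}, the divisorial part $H'$ of the closure of the locus of genus $15$ curves with a $\mathfrak g^3_{14}$ has a class which is a positive multiple of that of $H_8$. By \cite[Theorem 1.1]{P}, a general $8$-gonal curve of genus $15$ satisfies
$$\dim W^3_{14}\leq\max_{0\leq j\leq3}\bigl(15-(4-j)^2-8j\bigr)<0,$$
so it has no $\mathfrak g^3_{14}$. Thus $H'$ and $H_8$ have different supports. Rescaling them and adding the same boundary divisors to both gives the two divisors we need, and $\kappa(\rr_{15})\geq1$ by Theorem \ref{ext}.
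\end{proof}

\section{Syzygies in genus $14$}

Since $a_{14}>1$, genus $14$ requires another divisor. We use the Koszul divisor of \cite{FL} and the following fact, verified with \emph{Macaulay2} in \cite[Section 4]{CEFS}: \emph{for a general $[C,\eta]\in\cR_{14}$ one has $K_{5,1}(C,L)=0$, where $L=\omega_C\otimes\eta$.} Equivalently, the Koszul complex
\begin{equation}\label{koszul}
\textstyle\bigwedge^6H^0(L)\longrightarrow\bigwedge^5H^0(L)\otimes H^0(L)\longrightarrow\bigwedge^4H^0(L)\otimes H^0(L^{\otimes2})
\end{equation}
is exact. Working with one direct image lets us avoid any study of syzygies on singular curves.

\begin{proof}[Proof of Theorem \ref{main} for $g=14$]
Let $\mathbf U\subset\rer_{14}$ be the open substack where $C$ has at most one node and no elliptic tail. Its complement is $\delta_1$, up to codimension two. We show that $7K-\lambda$ is effective on $\mathbf U$. Then $K+N\delta_1$ is big on $\rer_{14}$ for large $N$, and Theorem \ref{ext} applies.

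By (\ref{local}), the universal curve over $\mathbf U$ has $A_1$-singularities along the ramified nodes. Blowing them up gives a family of nodal curves $f:\cX\to\mathbf U$ with smooth total space and exceptional divisor $\E$. The universal cover induces a double cover of $\cX$ branched along $\E$, hence a line bundle $\eta$ with $\eta^{\otimes 2}=\OO_{\cX}(-\E)$. On each exceptional curve, $\omega_f$ has degree $0$ and $\E$ has degree $-2$. So $f_*(\omega_f\cdot\eta)=0$ and $f_*(\eta\cdot \eta)=-\frac12\ram$. For $L:=\omega_f\otimes\eta$ and $q\geq1$, Grothendieck--Riemann--Roch gives
\begin{equation}\label{grr}
\mathrm{rk}(f_!L^{\otimes q})=13(2q-1),\qquad c_1(f_!L^{\otimes q})=\lambda+\binom q2\kappa_1-\frac{q^2}4\ram.
\end{equation}
On every fibre $h^1(L)=h^0(\eta^{-1})=0$. Hence $V:=f_*L$ is a vector bundle of rank $13$ whose formation commutes with base change, and $c_1(V)=\lambda-\frac14\ram$.

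Let $Z\subset\cX$ be the base scheme of $f^*V\to L$. It misses the general fibre, which is not hyperelliptic, and it contains no irreducible fibre. On a reducible fibre $X_1\cup X_2$, the sections of $L$ vanishing on $X_1$ form the space $H^0(X_2,\omega_{X_2}\otimes\eta)$. Its dimension is at most $12$ by Riemann--Roch, since there are no elliptic tails. Thus $Z$ has codimension at least two, and we write $[Z]$ for its effective cycle of codimension two. The kernel $M$ of $f^*V\to L$ is reflexive of rank $12$, so it is locally free in codimension two. After removing a set of codimension two from $\mathbf U$, we may assume that it is locally free.

Set $E:=\bigwedge^5M\otimes L$. The Koszul differential gives inclusions $\bigwedge^6V\subset f_*E\subset\bigwedge^5V\otimes V$. The first term is a subbundle of the last, and it agrees generically with $f_*E$ by (\ref{koszul}). Therefore $f_*E=\bigwedge^6V$. On a fibre, $E$ has Euler characteristic $\binom{12}5\bigl(13-\frac{5\cdot26}{12}\bigr)=\binom{13}6$. So $R^1f_*E$ is a torsion sheaf, and its first Chern class is effective.

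Up to degree two we have $\ch(M)=\ch(f^*V-L)+[Z]$. The term $\ch_2(M)$ enters $\ch_2(\bigwedge^5M)$ with coefficient $\binom{10}4=210$. Expanding $\bigwedge^5(f^*V-L)$ and applying Grothendieck--Riemann--Roch, we obtain
\begin{align*}
c_1(R^1f_*E)+210f_*[Z]&=c_1\bigl(\textstyle\bigwedge^6V\bigr)+\displaystyle\sum_{q=1}^6(-1)^qc_1\bigl(\textstyle\bigwedge^{6-q}V\otimes f_!L^{\otimes q}\bigr)\\
&=-378\,c_1(V)-792\lambda+210\kappa_1+\tfrac{21}2\ram\\
&=1350\lambda-210\delta+105\ram=15(7K-\lambda),
\end{align*}
where the second line uses (\ref{grr}) and $c_1(\bigwedge^jV)=\binom{12}{j-1}c_1(V)$. The left hand side is effective.
\end{proof}

\section{Pluricanonical forms and the singularities of $\rr_g$}

The proof of Theorem \ref{ext} follows the Reid--Tai method, as do \cite{HM}, \cite{Lu} and \cite{FL}. It is shorter because we first show that forms vanish to high order along $\delta_1$, and build this into the estimate. Offsetting small ages against vanishing along the boundary is an idea also used in \cite{CCM}.

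\begin{lemma}\label{tails}
A section $\omega$ of $l(K+N\delta_1)$, viewed as a rational section of $lK$, vanishes to order at least $3l$ along every component $\Delta$ of $\delta_1$.
\end{lemma}
\begin{proof}
Attaching a pencil of plane cubics to a fixed smooth pointed curve of genus $g-1$ gives a curve in $\rem_g$ on which $\lambda$, $\delta_0$, $\delta_1$ have degrees $1$, $12$, $-1$ and the other $\delta_i$ have degree $0$. Through a general point of $\Delta$ passes a complete irreducible curve $R\subset\Delta$ covering such a pencil, say with degree $d$. It meets no other component of $\delta_1$, because each member has a single separating node. So $\Delta\cdot R=-d$. Since $\delta_0-2\ram$ is effective and does not contain $R$, we have $\ram\cdot R\leq6d$ and $K\cdot R\leq(13-22+6)d=-3d$. If $a$ is the order of $\omega$ along $\Delta$, then $0\leq(lK-a\Delta)\cdot R\leq(a-3l)d$.
\end{proof}

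The \emph{exponent} of a root of unity $\exp(2\pi ia)$ is the number $a\in[0,1)$. The \emph{age} of a linear map of finite order is the sum of the exponents of its eigenvalues. We need two facts about an automorphism $\sigma$ of a smooth curve $X$.
\begin{enumerate}
\item[(A)] If $g(X)\geq2$ and $\sigma$ has order at least $3$, then its age on $H^0(\omega_X^{\otimes2})$ is at least $1$. This is proved in \cite[p.~28]{HM}.
\item[(B)] Let $g(X)=1$ and $\sigma^*dz=\mu\,dz$, and let $D\neq\emptyset$ be an invariant finite set. By the residue sequence, the eigenvalues of $\sigma$ on $H^0(\omega_X^{\otimes2}(D))$ are $\mu^2$ and the numbers $\mu\xi$, where $\xi$ runs through the eigenvalues of the permutation of $D$, with one eigenvalue $1$ omitted. In particular $-\mu$ occurs if $D$ contains an orbit of even length.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $\omega$ be a section of $l(K+N\delta_1)$ and $\Gamma$ a prime divisor on a resolution $\widehat{\cR}_g$ of $\rr_g$. We must show that $\ord_\Gamma(\omega)\geq0$.

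Let $\tC\to C$ be a general point of the image of $\Gamma$. Near it, $\rr_g$ is the quotient of the deformation space $U$ by the finite group $G\subset\mathrm{Aut}(U)$ induced by the automorphisms of the cover. We choose coordinates so that $G$ acts linearly, permutes the $\tau_x$ up to scalars, and preserves the span $W$ of the remaining coordinates. Then
$$W=\bigoplus_XW_X,\qquad W_X:=H^0\bigl(X,\omega_X^{\otimes2}(D_X)\bigr),$$
where $X$ runs through the normalized components of $C$, and $D_X$ is the set of points of $X$ lying over nodes.

Choose a prime divisor over $\Gamma$ in the normalization of $\widehat{\cR}_g\times_{\rr_g}U$. Let $w$ be its valuation and $e$ its ramification index, and put $\nu:=w/e$. By Lemma \ref{tails}, $\omega$ is regular on $U$, so we may assume $e>1$. The inertia group is cyclic of order $e$. Let $\sigma\in G$ be the generator acting on a uniformizer by $\exp(2\pi i/e)$. An eigenfunction $z$ of $\sigma$ whose eigenvalue has exponent $a$ satisfies $\nu(z)\equiv a\bmod\mathbb Z$. Since our point is general in the image of $\Gamma$, we have $\nu(\tau_x)>0$ for every node $x$.

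Choose $\sigma$-eigencoordinates $z_i$, each lying either in $W$ or in the span of the $\tau_x$ from one orbit of nodes. The form $\bigwedge dz_i/z_i$ has at most a simple pole at $w$, and $w(\omega)+l=e(\ord_\Gamma(\omega)+l)$. Together with Lemma \ref{tails}, this gives
$$\ord_\Gamma(\omega)\geq l(A-1),\qquad\text{where}\quad A:=\sum_i\nu(z_i)+3\sum_{x\text{ attaches a tail}}\nu(\tau_x).$$
Here a \emph{tail} is a component of arithmetic genus one meeting the rest of $C$ in one point. The contributions to $A$ obey the following rules.
\begin{enumerate}
\item[(i)] The space $W$ contributes at least its age. If $\sigma X\neq X$, the orbit of $X$ contributes at least $\frac12\dim W_X$, since its eigenvalues come in full sets of $j$-th roots, where $j\geq2$ is the length of the orbit.
\item[(ii)] An orbit of $j$ nodes contributes at least $\frac{j-1}2+j\nu(\tau_x)$. Indeed, the corresponding $\nu(z_i)$ are at least $\nu(\tau_x)$, are pairwise distinct, and differ by multiples of $1/j$.
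\item[(iii)] Let $x$ be a fixed node, and suppose that $\sigma$ multiplies $t_x$ by a root of unity of order at most $r$. Then $\nu(t_x)\geq1/r$. By (\ref{local}), the node contributes at least $\frac1{2r}$. It contributes at least $\frac1r$ if it is unramified, and at least $\frac4r$ if it attaches a tail.
\end{enumerate}
We assume $A<1$ and derive a contradiction.

\smallskip\noindent\emph{Step 1: $\sigma$ acts non-trivially on $C$.} Otherwise (iii) shows that $C$ has at most one node, which is ramified. Then $\tC$ is irreducible. So $\sigma$ is induced by the identity or by the covering involution, and acts trivially on $U$. This contradicts $e>1$.

\smallskip\noindent\emph{Step 2: $\sigma$ fixes every node.} Otherwise, by (ii), it exchanges two nodes $x,x'$ and fixes all the others, and $W$ contributes less than $\frac12$. If $\sigma^2$ fixed $t_x$, then $t_xt_{x'}$ would be invariant. This would give $2\nu(t_x)\geq1$, and the pair would contribute at least $1$. So $\sigma^2$ does not fix $t_x$.

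Let $j\in\{2,4\}$ be the length of the orbit of a branch at $x$. Then $\sigma^j$ fixes all branches of all nodes. It acts non-trivially on some component $X$ through $x$, for otherwise $\sigma^2$ would fix $t_x$. As $\sigma^j$ fixes $D_X$ pointwise, $X$ is not rational. Hence $W_X\neq0$, so $\sigma X=X$ by (i), and $g(X)=1$ by (A). In the notation of (B) we have $\mu^j\neq1$, so $-\mu$ has order $3$, $4$ or $6$. Both $-\mu$ and its square are eigenvalues on $W_X$. Their exponents add up to at least $\frac12$, a contradiction.

\smallskip\noindent\emph{Step 3: $\sigma$ preserves every component.} If $\sigma X\neq X$, then by Step 2 each node on $X$ joins it to $\sigma X$, so $C=X\cup\sigma X$. As $g\geq4$, this forces $\dim W_X\geq2$, contradicting (i).

\smallskip\noindent\emph{Step 4: Let $X$ be a component, not a tail, on which $\sigma$ has order $n>1$. Then $n\in\{2,4\}$, the curve $C$ has other components, and $W_X$ and the self-nodes of $X$ together contribute at least $1-\frac1n$.}

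Suppose $n\geq3$. Since $\sigma^2$ fixes $D_X$ pointwise, $X$ is not rational. By (A) it has genus one, so $|D_X|\geq2$ and $\mu$ has order $n\in\{3,4,6\}$. We apply (B). For $n=3$ the eigenvalues include $\mu$ and $\mu^2$. For $n=6$ there is only one fixed point, so they include $-\mu$ and $\mu^2$. In both cases the age is at least $1$, which is excluded. For $n=4$ the eigenvalues are $-1$ and $|D_X|-1$ numbers $\pm i$. Hence $|D_X|=2$, the contribution is at least $\frac34$, and $X$ is not all of $C$ because $g\geq 4$.

Suppose $n=2$. Let $b$ be the number of nodes joining $X$ to other components, and let $\gamma$ be the genus of $X/\sigma$. Quadratic differentials with at most simple poles at these $b$ fixed points lie in $W_X$. By Riemann--Roch on $X/\sigma$, the anti-invariant ones form a space of dimension at least $g(X)+\gamma+b-2$. Every self-node $x$ of $X$ satisfies $\sigma^*t_x=t_x$, whether or not its branches are exchanged, so it contributes at least $\frac12$. In total we get at least $\frac12(p_a+b-2)$, where $p_a$ is the arithmetic genus of the component. If $b=0$, then $p_a=g\geq4$ and this is at least $1$. So $b>0$. As the component is stable and not a tail, $p_a+b\geq3$, and the contribution is at least $\frac12$.

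\smallskip\noindent\emph{Step 5: Conclusion.} By Step 4, there is at most one such component $X$. Suppose there is one. On a tail $\sigma$ has order $1,2,3,4$ or $6$. So if $X$ meets a tail, we can take $r=3n$ in (iii), and that node contributes more than $\frac1n$. Otherwise $\sigma$ is the identity on all neighbours of $X$, and we can take $r=n$ at each connecting node. Either there are at least two such nodes, or there is just one, which is separating and hence unramified. In all cases the connecting nodes contribute at least $\frac1n$, so $A\geq1$.

If there is no such $X$, then by Step 1 some tail is acted on with order $n>1$, and $\sigma$ is the identity on its neighbour. The attaching node contributes at least $\frac4n$, so $n=6$. Then the eigenvalue $\mu^2$ in (B) contributes at least $\frac13$, and again $A\geq\frac46+\frac13=1$. This contradiction completes the proof.
\end{proof}

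\end{document}
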